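\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\cont}{\mathfrak c}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Hom}{Hom}

\title{Pseudocompact noncompact strongly reflexive abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A reflexive group is strongly reflexive if all closed subgroups and
Hausdorff quotients of the group and of its dual are reflexive. We
prove in ZFC that every compact Abelian group of weight at least
$2^\omega$ has a proper dense pseudocompact strongly reflexive
subgroup. If the weight is at least $2^{\omega_1}$, the subgroup can
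be chosen $\omega$-bounded, with a nondiscrete strongly reflexive
$P$-group as its dual. Both bounds are sharp under GCH. We also
construct a strongly reflexive Polish group which is neither nuclear
nor Schwartz. These results answer two questions of Au{\ss}enhofer in
the negative.

2020 Mathematics Subject Classification: 43A40, 22A05, 54H11
(primary), 54G10, 03E05 (secondary).
\end{abstract}

\maketitle

\section{Introduction}

For a topological Abelian group $G$, let $G^\wedge$ be its group of
continuous characters with the compact-open topology. The group $G$ is
\emph{reflexive} if the evaluation homomorphism
$\alpha_G\colon G\to G^{\wedge\wedge}$ is a topological isomorphism.
Locally compact Abelian groups are reflexive, and much of the use of
this fact comes from its being available in all their closed subgroups
and quotients. A reflexive group $G$ is accordingly called
\emph{strongly reflexive} if all closed subgroups and all Hausdorff
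quotients of $G$ and of $G^\wedge$ are reflexive.

The notion goes back to Brown, Higgins and Morris \cite{BHM}, who
treated countable products of lines and circles. Banaszczyk \cite{Ban}
and Au{\ss}enhofer \cite{Au,Au3} extended their result to nuclear
groups which are completely metrizable, \v{C}ech-complete, or locally
$k_\omega$; see the survey \cite{CDM}. All these groups are complete
nuclear $k$-spaces. Au{\ss}enhofer asked in \cite[Questions~6.19]{Au3}
whether every strongly reflexive group is nuclear, and whether every
such group is a $k$-space.

Chasco and Mart\'{\i}n-Peinador \cite{ChM} asked whether reflexivity
forces a precompact group to be compact. Pseudocompact counterexamples
were found by Ardanza-Trevijano, Chasco, Dom\'{\i}nguez and Tkachenko
\cite{ACDT} and, independently, by Galindo and Macario \cite{GM}.
Bruguera and Tkachenko \cite{BT} then showed that every compact Abelian
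group of weight at least $\cont=2^\omega$ has a proper dense reflexive
pseudocompact subgroup. Galindo, Recoder-N\'u\~nez and Tkachenko
\cite{GRT} asked how close to compactness such a group can come, and
produced examples which are \emph{$\omega$-bounded}, that is, in which
countable sets have compact closures. These results do not give strong
reflexivity (see Examples~\ref{ex1} and~\ref{ex2}). In fact, by
\cite{ACDT}, the quotients of reflexive pseudocompact groups exhaust
all pseudocompact Abelian groups. This leaves the question whether the
full duality theory, with subgroups and quotients, forces a
pseudocompact group, or at least an $\omega$-bounded one, to be compact.

We show that it does not. Our main result, Theorem~\ref{main}, says
that for every infinite regular cardinal $\kappa$, every compact
Abelian group of weight at least $2^\kappa$ has a proper dense
pseudocompact \emph{strongly reflexive} subgroup in which all sets of
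cardinality less than $\kappa$ have compact closures. No axioms beyond
ZFC are used. The case $\kappa=\omega$ strengthens the theorem of
Bruguera and Tkachenko, with the same bound on the weight. The case
$\kappa=\omega_1$ gives $\omega$-bounded examples, both Boolean and
connected. Their duals are strongly reflexive groups which are not
$k$-spaces (Corollary~\ref{cor:k}). When $2^\kappa=\kappa^+$, the
condition on the weight is also necessary (Corollary~\ref{cor:gch}).

Section~\ref{Sec:crit} reduces the problem to finding a nondiscrete
reflexive group of a suitable kind in which every closed subgroup is
either open or discrete. Such a group is constructed in
Section~\ref{Sec:con}, and the main theorem is deduced in
Section~\ref{Sec:main}. All groups obtained in this way are nuclear. In
Section~\ref{Sec:Pol} we answer the other question of Au{\ss}enhofer by
a separate construction: Theorem~\ref{polish} provides a strongly
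reflexive group which is not nuclear, and which is even Polish.

\subsection*{Notation and preliminary facts}
Groups are Abelian and topological groups are Hausdorff. We write
$\T=\mathbb R/\Z$ additively, denote by $|t|$ the distance from
$t\in\T$ to $0$, and put $\T_+=\{t:|t|\le1/4\}$. The \emph{polar} and
the \emph{annihilator} of a set $A\subset G$ are
\[
A^\triangleright=\{\chi\in G^\wedge:\chi(A)\subset\T_+\},\qquad
A^\perp=\{\chi\in G^\wedge:\chi(A)\subset\{0\}\}.
\]
They coincide if $A$ is a subgroup. The polars of compact sets are a
base at $0$ in $G^\wedge$.

A group is a \emph{$P_\kappa$-group} if intersections of fewer than
$\kappa$ open sets are open. It is \emph{${<}\kappa$-bounded} if its
subsets of cardinality less than $\kappa$ have compact closures. For
$\kappa=\omega_1$ these are the $P$-groups and the $\omega$-bounded
groups; for $\kappa=\omega$ both conditions are vacuous.

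A group $X$ is \emph{protodiscrete} if its open subgroups form a base
at $0$. By passing to discrete quotients one sees that every closed
subgroup of such a group is an intersection of kernels of continuous
characters, and that every continuous character of a subgroup extends
continuously to $X$.

The dual of a reflexive group is reflexive. We also use the following
results.
\begin{enumerate}
\item[(F1)] If a group $A$ carries the weak topology induced by a
subgroup $L$ of $\Hom(A,\T)$, then its continuous characters are
exactly the elements of $L$. Every precompact group carries the weak
topology induced by its continuous characters \cite{CR1}.
\item[(F2)] A dense subgroup $G$ of a compact group $K$ is
pseudocompact iff it meets every nonempty $G_\delta$-subset of $K$. In
this case $K=\beta G$ \cite{CR2}.
\item[(F3)] If $U$ is an open subgroup of $X$, then $X$ is reflexive
iff $U$ is reflexive \cite{BCM}.
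\end{enumerate}

The next two examples show why the groups of \cite{ACDT} and the basic
example of \cite{GRT} cannot serve our purpose.

\begin{example}\label{ex1}
Let $G$ be an infinite pseudocompact group whose compact subsets are
finite. By \cite{ACDT}, $G$ is reflexive, and every countably infinite
subgroup $C$ of $G^\wedge$ is closed and carries its finest precompact
topology. Compact subsets of $C$ are finite, so $C^\wedge=\Hom(C,\T)$
is compact and $C^{\wedge\wedge}$ is discrete. Hence $C$ is not
reflexive, and $G$ is not strongly reflexive.
\end{example}

\begin{example}\label{ex2}
Let $X$ be $\Z(2)^{\omega_1}$ with the topology generated by the
$G_\delta$-sets. By \cite{GRT}, $X$ is reflexive and $X^\wedge$ is
$\omega$-bounded. The elements of finite support form a closed subgroup
of $X$, which is Leptin's nonreflexive $P$-group (see \cite{GRT}). So
$X^\wedge$ is not strongly reflexive.
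\end{example}

\section{A sufficient condition for strong reflexivity}\label{Sec:crit}

We start with a criterion proved for $P$-groups in \cite{GRT}. The
argument is the same in our setting.

\begin{lemma}\label{refl}
Let $X$ be a protodiscrete group whose compact subsets are finite. If
every compact subset of $X^\wedge$ annihilates an open subgroup of $X$,
then $X$ is reflexive.
\end{lemma}

\begin{proof}
The group $X^\wedge$ separates the points of $X$ and carries the
topology of pointwise convergence. Hence $\alpha_X$ is bijective, by
(F1). If $U$ is an open subgroup of $X$, then $U^\perp$ is compact and
its polar is $\alpha_X(U)$, so $\alpha_X$ is open. If a compact set
$S\subset X^\wedge$ annihilates $U$, then
$\alpha_X(U)\subset S^\triangleright$. Thus $\alpha_X$ is continuous.
\end{proof}

\begin{theorem}\label{crit}
Let $X$ be a reflexive protodiscrete group whose compact subsets are
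finite. If every closed subgroup of $X$ is open or discrete, then $X$
and $X^\wedge$ are strongly reflexive.
\end{theorem}

\begin{proof}
Let $W$ be a closed subgroup of $X$. If $W$ is open, then $X/W$ is
discrete. If $W$ is discrete, there is an open subgroup $U$ with
$U\cap W=\{0\}$, and the quotient map is a topological isomorphism of
$U$ onto an open subgroup of $X/W$. In both cases $W$ and $X/W$ are
reflexive by (F3), and their compact subsets are finite. Therefore
$W^\wedge$ and $(X/W)^\wedge$ are reflexive and carry the topology of
pointwise convergence.

Now let $N$ be a closed subgroup of the precompact group $G=X^\wedge$,
and put $W=\bigcap_{\chi\in N}\ker\chi$. The continuous characters of
$G/N$ are the evaluations at the points of $W$. By (F1), they separate
the points of $G/N$ and induce its topology. Hence $N=W^\perp$, and
restriction to $W$ induces a topological embedding $G/N\to W^\wedge$.
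It is onto, since continuous characters of $W$ extend to $X$. Also
$N=W^\perp\cong(X/W)^\wedge$, both groups having the topology of
pointwise convergence. So $N$ and $G/N$ are reflexive. Since
$G^\wedge\cong X$, both $X$ and $G$ are strongly reflexive.
\end{proof}

\section{Groups whose closed subgroups are open or discrete}
\label{Sec:con}

Fix an infinite regular cardinal $\kappa$, and put $\theta=2^\kappa$
and $\lambda=2^\theta$. A set is \emph{small} if its cardinality is
less than $\kappa$. We treat two cases at once:
\begin{itemize}
\item $R=\Z$, $F=\mathbb Q$, and $\bS=\T$;
\item $R=F$ is the field with $p$ elements, $p$ a prime, and $\bS$ is
the subgroup of $\T$ of order $p$.
\end{itemize}
\emph{Independent} will mean linearly independent over $R$. In both
cases $c\,\bS=\bS$ for every nonzero $c\in R$, and the image of a
nonzero character of an $F$-vector space is a dense subgroup of $\bS$.
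Fix a countable base $\mathcal B$ of nonempty open subsets of $\bS$ and
a set $O\in\mathcal B$ with $0\notin\overline O$.

Let $D=F^\kappa$ be discrete. Its cardinality and its dimension over
$F$ are both $\theta$. Give $\Pi=D^\lambda$ the group topology in which
the subgroups
\[
U_a=\{x\in\Pi:x\res a=0\},\qquad a\subset\lambda\text{ small},
\]
form a base at $0$. Then $\Pi$ is a protodiscrete $P_\kappa$-group. Its
continuous characters form the group $\Gamma=\bigcup_a\Gamma_a$, where
$\Gamma_a=U_a^\perp$. If $g\in\Gamma_a$, then $g(y)$ makes sense for
every $D$-valued function $y$ whose domain contains $a$.

By a \emph{free sequence} we mean a sequence $(g_i,a_i)_{i<\kappa}$
such that the $a_i$ are increasing small subsets of $\lambda$,
$a_0=\emptyset$, $a_i=\bigcup_{j<i}a_j$ for limit $i$, and
\[
g_i\in\Gamma_{a_{i+1}}\setminus\Gamma_{a_i}\quad\text{for all }i<\kappa.
\]
Its \emph{support} is the set $\bigcup_{i<\kappa}a_i$.

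\begin{lemma}\label{free}
\begin{enumerate}
\item[a)] A subset $S$ of $\Gamma$ which is contained in no $\Gamma_a$
contains all the characters of some free sequence.
\item[b)] Let $(g_i,a_i)_{i<\kappa}$ be a free sequence, $i<\kappa$,
and let $b,b'\subset\lambda$ satisfy $b\cap a_{i+1}\subset a_i$ and
$b\cup a_{i+1}\subset b'$. For every nonempty open $N\subset\bS$, each
$y\in D^b$ has an extension $y'\in D^{b'}$ with $g_i(y')\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Given $a_i$, choose $g_i\in S\setminus\Gamma_{a_i}$ and then a small
$a_{i+1}\supset a_i$ with $g_i\in\Gamma_{a_{i+1}}$. The unions taken at
limit stages are small because $\kappa$ is regular.

b) The character $g_i$ is nonzero on the vector space of functions
supported in $a_{i+1}\setminus a_i$, so it maps this space onto a dense
subgroup of $\bS$. Extend $y$ arbitrarily and add a suitable element of
this space.
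\end{proof}

If $a$ is small, then $|D^a|\le\theta$ and so $|\Gamma_a|\le\lambda$.
As $\lambda^\kappa=\lambda$, there are at most $\lambda$ free
sequences. Their supports are bounded in $\lambda$, because
$\operatorname{cf}\lambda>\kappa$. We can therefore list all free
sequences as
\[
(g^\xi_i,a^\xi_i)_{i<\kappa},\qquad \xi\in E,
\]
with $E\subset\lambda$, in such a way that the support $s^\xi$ of the
sequence with index $\xi$ is a subset of $\xi$. Write
$g^\xi=(g^\xi_i)_{i<\kappa}\colon\Pi\to\bS^\kappa$. Call
$B\subset\lambda$ \emph{admissible} if $|B|=\kappa$ and
$s^\xi\subset B$ for all $\xi\in B\cap E$. Every subset of $\lambda$ of
cardinality at most $\kappa$ is contained in an admissible set.

We want a dense subgroup of $\Pi$ on which all the homomorphisms
$x\mapsto(g^\xi(x),x(\xi))$ are injective. Such a subgroup has only
$\theta$ elements, while it must meet $2^\theta$ open sets and satisfy
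$2^\theta$ injectivity requirements. The next lemma overcomes this
difficulty. It provides $\theta$ candidates $x_\eta$ for the
generators, together with a test ``$g^\xi(x_\eta)\in Z(\eta,\xi)$''.
Candidates that pass the test need no correction at the coordinate
$\xi$, and many candidates pass it at all coordinates of a given
admissible set. The strategy is in the spirit of Shelah's black box
constructions.

\begin{lemma}\label{code}
There exist a set $\Lambda$ of cardinality $\theta$, points
$x_\eta\in\Pi$, sets $Z(\eta,\xi)\subset\bS^\kappa$, and ultrafilters
$u_\xi$ on $\kappa$, for $\eta\in\Lambda$ and $\xi\in E$, with the
following properties.
\begin{enumerate}
\item[a)] If $\xi\in E$, the indices $\eta^1,\dots,\eta^n\in\Lambda$
are distinct, and $z_m\in Z(\eta^m,\xi)$ for $m\le n$, then
$z_1,\dots,z_n$ are independent.
\item[b)] Let $B$ be admissible, $\zeta\in B\cap E$, $a\subset B$
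small, and $q\in D^a$. Then there is $\eta\in\Lambda$ such that
$x_\eta\res a=q$,
\[
g^\xi(x_\eta)\in Z(\eta,\xi)\ \text{ for all }\xi\in B\cap E,
\quad\text{and}\quad
\{i<\kappa:g^\zeta_i(x_\eta)\in O\}\in u_\zeta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By the Engelking--Kar{\l}owicz theorem \cite{EK}, there is a family
$\mathcal E$ of at most $\theta$ functions $\lambda\to\kappa$ such that
every function from a $\kappa$-element subset of $\lambda$ to $\kappa$
extends to a member of $\mathcal E$. (Identify $\lambda$ with
$\mathcal P(\theta)$ and take the functions $\xi\mapsto f(\xi\cap w)$,
where $w\subset\theta$, $|w|=\kappa$, and
$f\colon\mathcal P(w)\to\kappa$ is nonzero at no more than $\kappa$
points.)

\smallskip
Case I. $\kappa>\omega$. Let $\Lambda=F^{\kappa\times\kappa}$. We
regard $\eta\in\Lambda$ as a matrix with rows $\eta_j\in D$,
$j<\kappa$. Write $\mathcal E=\{e_d:d\in D\}$ and put
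\[
e^\eta=e_{\eta_0},\qquad x_\eta(\xi)=\eta_{e^\eta(\xi)}\quad(\xi<\lambda).
\]

We carry out Hausdorff's construction of an independent family, with
stationary sets in place of points. Consider the pairs $(w,h)$, where
$w\subset\kappa\times\kappa$ is finite and $h$ is a function from a
finite subset of $F^w$ to $\kappa\times\mathcal B$. There are $\kappa$
such pairs. By Solovay's theorem \cite[Theorem~8.10]{Je}, we can assign
to them pairwise disjoint stationary sets $S_{w,h}\subset\kappa$. After
removing initial segments, we have $w\subset\delta\times\kappa$ for all
$\delta\in S_{w,h}$. For $\eta\in\Lambda$, $j<\kappa$ and
$N\in\mathcal B$, let
\[
A(\eta,j,N)=\bigcup\{S_{w,h}: h(\eta\res w)\text{ is defined and
equals }(j,N)\}.
\]
These sets have three properties.
\begin{enumerate}
\item[(1)] For a fixed $\eta$, they are pairwise disjoint.
\item[(2)] Whether $\delta\in A(\eta,j,N)$ depends on $\eta$ only
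through the rows $\eta_i$, $i<\delta$.
\item[(3)] If $\eta^1,\dots,\eta^n$ are distinct, then
$\bigcap_{m\le n}A(\eta^m,j_m,N_m)$ is stationary for all choices of
$j_m$ and $N_m$.
\end{enumerate}
The first two are immediate. For (3), take $w$ such that the
restrictions $\eta^m\res w$ are distinct and put
$h(\eta^m\res w)=(j_m,N_m)$. The intersection then contains $S_{w,h}$.

Let $Z(\eta,\xi)$ consist of those $z\in\bS^\kappa$ for which there is
a club (a closed unbounded set) $C\subset\kappa$ such that
\[
z(\delta)\in N\quad\text{whenever } N\in\mathcal B\text{ and }
\delta\in C\cap A(\eta,e^\eta(\xi),N).
\]
If $z_1,\dots,z_n$ are as in a), then (3) shows that the points
$(z_1(\delta),\dots,z_n(\delta))$, $\delta<\kappa$, are dense in
$\bS^n$. A relation $\sum c_mz_m=0$ therefore gives $\sum c_mt_m=0$ for
all $(t_m)\in\bS^n$, so all $c_m$ vanish. This proves a). Again by (3),
we can choose an ultrafilter $u_\xi$ containing all clubs and all the
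sets $A(\eta,e^\eta(\xi),O)$, $\eta\in\Lambda$.

Let $B,\zeta,a,q$ be as in b). Choose the row $\eta_0$ so that
$e=e_{\eta_0}$ maps $B$ bijectively onto $\kappa\setminus\{0\}$. We
will construct $y\in D^B$ and define the remaining rows by
$\eta_{e(\xi)}=y(\xi)$, $\xi\in B$, so that $x_\eta\res B=y$. Put
$b_\delta=\{\xi\in B:e(\xi)<\delta\}$. Note that $y\res b_\delta$
determines the rows $\eta_i$, $i<\delta$.

For $\xi\in B\cap E$, both $(b_\delta\cap s^\xi)_{\delta<\kappa}$ and
$(a^\xi_\delta)_{\delta<\kappa}$ are continuous increasing chains of
small sets with union $s^\xi$. They therefore agree on a club. Taking a
diagonal intersection, we get a club $C\subset\kappa\setminus\{0\}$
such that every $\delta\in C$ satisfies
\begin{equation}\label{club}
a\subset b_\delta\quad\text{and}\quad
b_\delta\cap s^\xi=a^\xi_\delta\ \text{ for all }\xi\in b_\delta\cap E.
\tag{$*$}
\end{equation}
We define $y\res b_\delta$ by recursion on $\delta\in C$. At $\min C$
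take any extension of $q$, and at limit points of $C$ take unions.
Suppose that $y\res b_\delta$ is defined, and let $\delta'$ be the next
element of $C$. By (2), it is already decided whether
\[
\delta\in A(\eta,e(\xi),N)\quad\text{for some }\xi\in b_\delta\cap E
\text{ and }N\in\mathcal B.
\]
If not, extend $y$ to $b_{\delta'}$ arbitrarily. If so, the pair
$(\xi,N)$ is unique by (1). By \eqref{club},
$b_\delta\cap a^\xi_{\delta+1}=a^\xi_\delta$ and
$a^\xi_{\delta+1}\subset a^\xi_{\delta'}\subset b_{\delta'}$. Hence
Lemma~\ref{free}\,b) lets us extend $y$ to $b_{\delta'}$ so that
$g^\xi_\delta(y)\in N$.

This defines $\eta$, and $x_\eta\res a=q$. For each $\xi\in B\cap E$,
the club $\{\delta\in C:\delta>e(\xi)\}$ witnesses that
$g^\xi(x_\eta)\in Z(\eta,\xi)$. In particular,
$g^\zeta_\delta(x_\eta)\in O$ for all $\delta$ in the intersection of a
club with $A(\eta,e(\zeta),O)$, and this intersection belongs to
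$u_\zeta$.

\smallskip
Case II. $\kappa=\omega$. Here $\theta=\cont$, and a counting argument
takes the place of stationary sets. A \emph{pattern} is a triple
$(e,d,(f_j)_{j\in J})$, where $e\in\mathcal E$, $J\subset\omega$, the
maps $d\colon\{0,1\}^\omega\to D^\omega$ and
$f_j\colon\{0,1\}^\omega\to\bS^\omega$ are continuous for the product
topologies, and for each $j\in J$ the family
$(f_j(t))_{t\in\{0,1\}^\omega}$ is independent. A continuous map on the
Cantor set is determined by countably many values, so there are at most
$\cont$ patterns. List them as
$(e^\eta,d^\eta,(f^\eta_j)_{j\in J^\eta})$, $\eta\in\Lambda=\cont$.

We choose points $t_\eta\in\{0,1\}^\omega$ recursively. Let $L_\eta$ be
the subgroup of $\bS^\omega$ generated by all $f^\nu_j(t_\nu)$ with
$\nu<\eta$ and $j\in J^\nu$. Its cardinality is at most
$|\eta|+\omega$. For each $j\in J^\eta$, independence shows that at
most $|L_\eta|$ points $t$ satisfy $cf^\eta_j(t)\in L_\eta$ for some
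nonzero $c\in R$. Since $|\eta|+\omega<\cont$, we can choose $t_\eta$
outside all these exceptional sets. Put
\[
x_\eta=d^\eta(t_\eta)\circ e^\eta,\qquad
Z(\eta,\xi)=\{f^\eta_j(t_\eta):j\in J^\eta\},
\]
and let every $u_\xi$ be the same nonprincipal ultrafilter $u$ on
$\omega$. A nontrivial relation among elements as in a) would
contradict the choice of $t_\eta$ for the largest index $\eta$ having a
nonzero coefficient. So a) holds.

Let $B,\zeta,a,q$ be as in b). Choose finite sets
$a\subset b_0\subset b_1\subset\cdots$ with union $B$, and integers
$n_0<n_1<\cdots$, such that for every $m$:
\begin{enumerate}
\item[(4)] $b_m\cap s^\zeta=a^\zeta_{n_m}$;
\item[(5)] for each $\xi\in b_m\cap E$ there is $n$ with
$b_m\cap s^\xi\subset a^\xi_n$ and $a^\xi_{n+1}\subset b_{m+1}$.
\end{enumerate}
To do so, at each step first add the next element of $B$ and the finite
sets needed for (5), and then add a sufficiently large $a^\zeta_n$ to
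secure (4). Let $M$ be the set of even numbers or the set of odd
numbers, chosen so that $I=\bigcup_{m\in M}[n_m,n_{m+1})$ belongs to
$u$. The set
\[
Y=\{y\in D^B:y\res a=q\text{ and }g^\zeta_n(y)\in O\text{ for all }n\in I\}
\]
is closed in the completely metrizable space $D^B$, because each
$g^\zeta_n$ is locally constant.

Call $y\in D^{b_m}$ \emph{correct} if it extends $q$ and
$g^\zeta_n(y)\in O$ for all $n\in I$ with $n<n_m$. If $m\notin M$,
every extension of a correct $y$ to $b_{m+1}$ is correct. If $m\in M$,
some extension is correct: by (4), we can apply Lemma~\ref{free}\,b)
successively for $n=n_m,\dots,n_{m+1}-1$, passing from the domain
$b_m\cup a^\zeta_n$ to $b_m\cup a^\zeta_{n+1}$. Thus every correct
function extends to a point of $Y$. In particular, $Y\ne\emptyset$.

We claim that if $\xi\in B\cap E$ and $0\ne c\in R$, then $cg^\xi$ is
not constant on any nonempty open subset of $Y$. Indeed, take $y\in Y$
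and an arbitrarily large $m\notin M$ with $\xi\in b_m$, and let $n$ be
as in (5). By Lemma~\ref{free}\,b), $y\res b_m$ has an extension $y'$
to $b_{m+1}$ with $cg^\xi_n(y')\neq cg^\xi_n(y)$. It is correct, so it
extends to a point of $Y$. This proves the claim.

Consequently $Y$ has no isolated points, and the countably many closed
sets
\[
\Bigl\{(y_1,\dots,y_k)\in Y^k:\sum_{i\le k}c_ig^\xi(y_i)=0\Bigr\},
\qquad \xi\in B\cap E,\quad c_1,\dots,c_k\in R\setminus\{0\},
\]
are nowhere dense. By Mycielski's theorem \cite{My}, there is a
continuous injection $t\mapsto y_t$ of $\{0,1\}^\omega$ into $Y$ such
that no tuple of distinct points $y_t$ lies in any of these sets. (One
builds a Cantor scheme of closed balls in which tuples of distinct
balls of level $n$ avoid the first $n$ sets; separability of $Y$ is not
needed.) Choose $e\in\mathcal E$ mapping $B$ bijectively onto $\omega$,
put $J=e(B\cap E)$, and define
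\[
d(t)(e(\xi))=y_t(\xi)\quad(\xi\in B),\qquad
f_{e(\xi)}(t)=g^\xi(y_t)\quad(\xi\in B\cap E).
\]
This is a pattern. If $\eta$ is an index of it, then
$x_\eta\res B=y_{t_\eta}\in Y$, and all the requirements of b) hold.
\end{proof}

\begin{theorem}\label{V}
The group $\Pi$ has a dense subgroup $V$, algebraically isomorphic to
the direct sum $R^{(\theta)}$, such that:
\begin{enumerate}
\item[a)] every closed subgroup of $V$ is open or discrete;
\item[b)] every subgroup of $V$ of cardinality less than $\theta$ is
discrete;
\item[c)] $V$ is reflexive and nondiscrete.
\end{enumerate}
\end{theorem}

\begin{proof}
We define points $v_\eta\in\Pi$, $\eta\in\Lambda$, simultaneously, by
recursion on the coordinate $\xi<\lambda$. If $\xi\notin E$, put
$v_\eta(\xi)=x_\eta(\xi)$. Suppose that $\xi\in E$. Since
$s^\xi\subset\xi$, the values $g^\xi(v_\eta)$ are already determined.
Call $\eta$ \emph{good at $\xi$} if $g^\xi(v_\eta)\in Z(\eta,\xi)$, and
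put $v_\eta(\xi)=x_\eta(\xi)$ for every such $\eta$. We choose the
remaining values so that
\begin{equation}\label{ind}
\text{the family }
\bigl((g^\xi(v_\eta),v_\eta(\xi))\bigr)_{\eta\in\Lambda}
\text{ is independent in }\bS^\kappa\times D. \tag{$**$}
\end{equation}

To see that this is possible, pass to the $F$-vector space
$(\bS^\kappa\otimes_RF)\times D$, where independence becomes linear
independence over $F$. By Lemma~\ref{code}\,a), the pairs with good
indices have independent first components. So they are independent, and
their span $L$ meets $\{0\}\times D$ trivially. Well-order the other
indices in type at most $\theta$ and treat them in turn. When $\eta$ is
reached, the span $L'$ of the pairs defined so far satisfies
$\dim L'/L<\theta=\dim D$. Hence $L'$ does not contain $\{0\}\times D$,
nor any coset of it. We can therefore choose $v_\eta(\xi)$ so that the
new pair lies outside $L'$.

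Let $V$ be the subgroup generated by the $v_\eta$. By \eqref{ind},
$V\cong R^{(\theta)}$, and for each $\xi\in E$ the homomorphism
$v\mapsto(g^\xi(v),v(\xi))$ is injective on $V$.

\smallskip
\emph{Claim.} For every $\zeta\in E$, small $a\subset\lambda$ and
$q\in D^a$, there is $v\in V$ with $v\res a=q$ and
$\{i:g^\zeta_i(v)\in O\}\in u_\zeta$.

\smallskip
Take an admissible $B\supset a\cup\{\zeta\}$ and let $\eta$ be given by
Lemma~\ref{code}\,b). It suffices to show that
$v_\eta(\xi)=x_\eta(\xi)$ for all $\xi\in B$, and we do so by induction
on $\xi$. The case $\xi\notin E$ is clear. If $\xi\in B\cap E$, then
$v_\eta$ and $x_\eta$ agree on $s^\xi\subset B\cap\xi$. So
$g^\xi(v_\eta)=g^\xi(x_\eta)\in Z(\eta,\xi)$. Thus $\eta$ is good at
$\xi$, whence $v_\eta(\xi)=x_\eta(\xi)$. The claim is proved.

\smallskip
The claim shows that $V$ is dense in $\Pi$. Hence $V$ is nondiscrete,
and restriction identifies $\Gamma$ with $V^\wedge$ as an abstract
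group.

a) A closed subgroup $W$ of $V$ is the intersection of the kernels of
the characters in $W^\perp\subset\Gamma$. If $W^\perp\subset\Gamma_a$
for a small $a$, then $W$ contains $V\cap U_a$ and is open. Otherwise
Lemma~\ref{free}\,a) gives $\xi\in E$ such that $g^\xi$ vanishes on
$W$. Then $v\mapsto v(\xi)$ is injective on $W$, so
$W\cap U_{\{\xi\}}=\{0\}$ and $W$ is discrete.

b) An open subgroup of $V$ contains some $V\cap U_a$. Any coordinate
outside $a$ therefore maps it continuously onto the discrete group $D$,
and so its density is at least $\theta$. Thus the closure of a subgroup
of cardinality less than $\theta$ is not open. By a), it is discrete.

c) By b), countable subsets of $V$ are closed and discrete, so compact
subsets of $V$ are finite. By Lemma~\ref{refl}, it remains to show that
each compact $S\subset V^\wedge$ lies in some $\Gamma_a$. If this
fails, there is $\zeta\in E$ such that $g^\zeta_i\in S$ for all
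$i<\kappa$. Let $\varphi\in S$ be the limit of these characters along
$u_\zeta$. As $\varphi$ is continuous, $\varphi\in\Gamma_a$ for a small
$a$. Apply the claim with this $a$ and $q=0$. The resulting $v$
satisfies both $\varphi(v)=0$ and
$\varphi(v)=\lim_{u_\zeta}g^\zeta_i(v)\in\overline O$, contrary to the
choice of $O$.
\end{proof}

\section{Dense strongly reflexive subgroups of compact groups}
\label{Sec:main}

The two cases of Theorem~\ref{V} suffice to deal with every
sufficiently large Abelian group. As before, $\kappa$ denotes an
infinite regular cardinal.

\begin{theorem}\label{alg}
Every Abelian group $A$ with $|A|\ge2^\kappa$ admits a nondiscrete,
strongly reflexive, protodiscrete $P_\kappa$-group topology in which
every closed subgroup is open or discrete, every subgroup of
cardinality less than $2^\kappa$ is discrete, and every compact set is
finite.
\end{theorem}

\begin{proof}
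The cardinality of an uncountable Abelian group is the sum of its
torsion-free rank and its $p$-ranks. Since $\theta=2^\kappa$ has
uncountable cofinality, one of these ranks of $A$ is at least $\theta$.
Hence $A$ contains a copy of $R^{(\theta)}$ for one of the rings $R$ of
Section~\ref{Sec:con}. Identify it with the group $V$ of
Theorem~\ref{V} and declare it open in $A$.

The resulting group is a nondiscrete protodiscrete $P_\kappa$-group,
and it is reflexive by (F3). A subgroup $W$ is open, or discrete,
whenever $W\cap V$ is. So properties a) and b) of Theorem~\ref{V} pass
to $A$, and compact sets are again finite. Theorem~\ref{crit} gives
strong reflexivity.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\kappa$ be an infinite regular cardinal. Every compact Abelian
group $K$ of weight at least $2^\kappa$ contains a proper dense
subgroup which is pseudocompact, ${<}\kappa$-bounded, and strongly
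reflexive.
\end{theorem}

\begin{proof}
We have $K=\Hom(A,\T)$, where $A=K^\wedge$ and $|A|=w(K)$. Let $X$ be
the group $A$ with the topology of Theorem~\ref{alg}, and put
$G=X^\wedge$. Then $G$ is strongly reflexive. It is a topological
subgroup of $K$, since compact subsets of $X$ are finite.

A nonempty $G_\delta$-set in $K$ contains a set of the form
$\{\chi:\chi\res C=\psi\}$, where $C$ is a countable subgroup of $A$
and $\psi\in\Hom(C,\T)$. As $C$ is discrete in $X$, the character
$\psi$ extends to an element of $G$. Thus $G$ is dense in $K$, and it
is pseudocompact by (F2). Fewer than $\kappa$ elements of $G$ vanish on
a common open subgroup $U$ of $X$, and so they lie in the compact group
$U^\perp$. Hence $G$ is ${<}\kappa$-bounded. Finally, $G\neq K$ because
$G^\wedge\cong X$ is not discrete.
\end{proof}

\begin{corollary}\label{cor:k}
There exist noncompact $\omega$-bounded (hence countably compact)
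strongly reflexive groups, both Boolean and connected. There exist
nondiscrete strongly reflexive $P$-groups. In particular, a strongly
reflexive group need not be complete and need not be a $k$-space.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} with $\kappa=\omega_1$ to
$K=\Z(2)^{2^{\omega_1}}$ and to $K=\T^{2^{\omega_1}}$. In the second
case the subgroup $G$ is connected, since $\beta G=K$ by (F2). In both
cases $G^\wedge$ is a nondiscrete $P$-group. Its compact subsets are
finite, so it is not a $k$-space.
\end{proof}

Some restriction on the weight is needed even for plain reflexivity.
For $\kappa=\omega$ the next fact is due to Au{\ss}enhofer \cite{Au}
and Chasco \cite{Ch}.

\begin{proposition}\label{small}
If $K$ is a compact Abelian group of weight at most $\kappa$, then $K$
has no proper dense reflexive ${<}\kappa$-bounded subgroup.
\end{proposition}

\begin{proof}
We may assume that $\kappa>\omega$. Let $G$ be a dense
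${<}\kappa$-bounded subgroup of $K$. The abstract group
$A=G^\wedge=K^\wedge$ is the union of a continuous nondecreasing chain
$(A_i)_{i<\kappa}$ of subgroups of cardinality less than $\kappa$, with
$A_0=\{0\}$. The natural map $G\to\Hom(A_i,\T)$ has dense image, and
its target has weight less than $\kappa$. So some subset of $G$ of
cardinality less than $\kappa$ has dense image. The closure of this
subset is compact, and therefore the map is onto.

It follows that for each $\chi\in A_{i+1}\setminus A_i$ we can choose
$x_\chi\in G$ which is annihilated by $A_i$ and satisfies
$\chi(x_\chi)\notin\T_+$. Let $S$ be the closure in $K$ of
$\{x_\chi:\chi\in A\setminus\{0\}\}$. Every point of $S$ is the limit
of the $x_\chi$ along an ultrafilter on $A\setminus\{0\}$. If the
ultrafilter contains some $A_i\setminus\{0\}$, the limit is in $G$ by
${<}\kappa$-boundedness. Otherwise the limit is annihilated by every
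$A_i$ and equals $0$. Thus $S$ is a compact subset of $G$, and
$S^\triangleright=\{0\}$. Hence $G^\wedge$ is discrete and
$G^{\wedge\wedge}$ is compact. If $G$ is reflexive, this forces $G=K$.
\end{proof}

Theorem~\ref{main} and Proposition~\ref{small} together give the
following.

\begin{corollary}\label{cor:gch}
If $2^\kappa=\kappa^+$, then a compact Abelian group has a proper dense
strongly reflexive ${<}\kappa$-bounded subgroup iff its weight exceeds
$\kappa$. In particular, under CH a compact Abelian group is metrizable
iff it has no proper dense strongly reflexive subgroup.
\end{corollary}

\section{A strongly reflexive Polish group which is not nuclear}
\label{Sec:Pol}

A group \emph{respects compactness} if every set which is compact in
the weak topology induced by the continuous characters is compact in
the original topology. Nuclear groups respect compactness \cite{BM},
and so do locally quasi-convex Schwartz groups \cite{Au2}. We need
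nothing else about these two classes. Recall that a group is
\emph{locally quasi-convex} if it has a base at $0$ of sets of the form
$\bigcap_{\chi\in S}\chi^{-1}(\T_+)$, where $S$ is a set of continuous
characters. For a metrizable locally quasi-convex group, the evaluation
homomorphism is a topological embedding (see \cite{Au}).

\begin{theorem}\label{polish}
There exists a strongly reflexive Polish Abelian group which does not
respect compactness. It is neither nuclear nor Schwartz.
\end{theorem}

\begin{proof}
The group is an analogue of a K\"othe sequence space, with coordinates
in cyclic groups of prime order. Put $m_0=2$. For $l\ge1$, choose an
integer $r_l$ and a prime $p_l$, and define $m_l$, so that
\[
2^{r_l}>l\,m_{l-1}^{\,l},\qquad p_l>l\,m_{l-1}^{\,l},\qquad
m_l=2^{r_l}p_1\cdots p_l.
\]
All three sequences are strictly increasing, and the $p_l$ are odd. For
$n\ge0$, let $M(n,l)$ be the set of products of at most $n$ factors
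from $\{m_k/p_i:1\le i\le k<l\}$. Repeated factors and the empty
product are allowed. Thus $1\in M(n,l)$ and
$\max M(n,l)\le m_{l-1}^{\,n}$. For $t\in\T$, put
\[
|t|_{n,l}=\max\{|\mu t|:\mu\in M(n,l)\}.
\]
Regard $\Z(p_l)$ as a subgroup of $\T$, and let
\[
H=\Bigl\{x\in\prod_{l\ge1}\Z(p_l):\lim_{l\to\infty}|x_l|_{n,l}=0
\text{ for every }n\Bigr\},
\]
with the topology given by the increasing sequence of group norms
$\|x\|_n=\sup_l|x_l|_{n,l}$. A Cauchy sequence in $H$ is eventually
constant in each coordinate, and it converges in every norm to its
coordinatewise limit, which lies in $H$. The elements of finite support
are dense. So $H$ is Polish.

Let $\pi_l(x)=x_l$ be the coordinate characters. Let $E_l\colon H\to H$
be the projection onto the $l$th coordinate, and put
$Q_k=\mathrm{id}-\sum_{l\le k}E_l$. The maps $Q_k$ increase none of the
norms and tend to $0$ pointwise. Hence they tend to $0$ uniformly on
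compact sets. In particular, $\chi=\lim_k\sum_{l\le k}\chi\circ E_l$ in
$H^\wedge$ for every $\chi\in H^\wedge$, and each $\chi\circ E_l$ is a
multiple of $\pi_l$. For a set $J$ of positive integers with complement
$J'$, let $H_J$ be the subgroup of elements supported in $J$. Then
$H=H_J\times H_{J'}$ topologically.

\smallskip
\emph{Step 1. Every $H_J$ is reflexive.} The ball
$\{x:\|x\|_n\le1/(4k)\}$ is defined by the conditions
$j\mu\pi_l(x)\in\T_+$, where $1\le j\le k$, $l\ge1$ and
$\mu\in M(n,l)$. So $H_J$ is locally quasi-convex, and it suffices to
show that its evaluation homomorphism is onto.

Given $\Phi\in H_J^{\wedge\wedge}$, put $x_l=\Phi(\pi_l)\in\Z(p_l)$ for
$l\in J$, and $x_l=0$ otherwise. Fix $n$ and choose $\mu_l\in M(n,l)$
with $|\mu_lx_l|=|x_l|_{n,l}$. Since
$|\mu_l\pi_l(y)|\le\|Q_{l-1}y\|_n$, the characters $\mu_l\pi_l$ tend to
$0$ in $H_J^\wedge$. Applying $\Phi$, we get $|x_l|_{n,l}\to0$. Thus
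$x\in H_J$. Evaluation at $x$ agrees with $\Phi$ on the dense subgroup
generated by the $\pi_l$, and hence everywhere.

\smallskip
\emph{Step 2. $H$ is strongly reflexive.} Fix $i$. For $k\ge i$, the
integer $m_k/p_i$ is prime to $p_i$ and is divisible by all the other
$p_l$ with $l\le k$. Hence
\[
(m_k/p_i)x=c_kE_ix+(m_k/p_i)Q_kx,\qquad
\|(m_k/p_i)Q_kx\|_n\le\|Q_kx\|_{n+1},
\]
where $0<c_k<p_i$. Along a subsequence on which $c_k$ has a constant
value $c$, multiplication by $m_k/p_i$ therefore converges to $cE_i$
uniformly on compact sets. As $c$ is invertible modulo $p_i$, every
closed subgroup of $H$ is invariant under $E_i$, and every closed
subgroup of $H^\wedge$ is invariant under $\chi\mapsto\chi\circ E_i$.

The groups $\Z(p_i)$ are simple, and each element of $H$ or $H^\wedge$
is the sum of the series of its coordinates. It follows that the closed
subgroups of $H$ are the groups $H_J$, and the closed subgroups of
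$H^\wedge$ are the groups $(H_{J'})^\perp\cong H_J^\wedge$. The
corresponding quotients are $H_{J'}$ and $H_{J'}^\wedge$. All these
groups are reflexive by Step~1.

\smallskip
\emph{Step 3. $H$ does not respect compactness.} Let $x^l\in H$ have
$l$th coordinate $(p_l-1)/(2p_l)$ and all other coordinates $0$. Then
$\|x^l-x^k\|_0\ge1/3$ for $l\neq k$, so the set
$\{x^l:l\ge1\}\cup\{0\}$ is not compact. It remains to show that
$\chi(x^l)\to0$ for every $\chi\in H^\wedge$.

Choose $n$ and $L>n$ such that $\|x\|_n\le2/L$ implies
$\chi(x)\in\T_+$. Every $\mu\in M(n,l)$ is either divisible by
$2^{r_L}$ or at most $m_{L-1}^{\,n}$. Hence $|2^{-r_L}|_{n,l}\le1/L$
for all $l$. For $l\ge L$, let $y^l\in H$ be supported at $l$, with
$l$th coordinate within $1/p_l$ of $2^{-r_L}$. Then
\[
\|y^l\|_n\le 1/L+m_{l-1}^{\,n}/p_l\le2/L.
\]
The supports being disjoint, the same bound holds for every finite sum
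$\sum\pm y^l$ with distinct indices. Choose the signs so that each
$\chi(\pm y^l)$ is represented by a number in $[0,1/4]$. All partial
sums lie in $\T_+$, so induction gives
$\sum_{l\ge L}|\chi(y^l)|\le1/4$. In particular, $\chi(y^l)\to0$.
Finally, for every $k$,
\[
\|x^l-2^{r_L-1}y^l\|_k\le2^{r_L}m_{l-1}^{\,k}/p_l\longrightarrow0
\qquad(l\to\infty).
\]
Therefore $\chi(x^l)\to0$, as required.
\end{proof}

\end{document}
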